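\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{Concerning coarse embeddings and the Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a countable ordinal $\gamma=\omega^\eta\geqslant\omega$, let $\CC_\gamma$ be the class of separable, reflexive spaces $X$ such that $X$ and $X^*$ have Szlenk index at most $\gamma$. We prove that, among spaces having $q$-summable Szlenk index for some $q$, membership in $\CC_\gamma$ is inherited through coarse embeddings if and only if $\gamma$ is $\omega$ or an epsilon number. The same holds for uniform embeddings. For every other $\gamma$, we show that the index of the dual can be raised arbitrarily close to the next epsilon number. The positive result is also valid among spaces of non-trivial type. As consequences, we obtain a coarse rigidity theorem for property $(\beta)$, uncountably many coarsely rigid classes of Banach spaces, and transfinite bounds on the Szlenk index which are invariant under uniform homeomorphisms.
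\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B85, 46B06; Secondary: 46B80, 05D10.}
\thanks{\textit{Key words}: Szlenk index, coarse embeddings, ordinal ranks.}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Ribe \cite{R}, the large scale metric structure of a Banach space determines its local linear structure. For asymptotic structure, much of what is known is expressed through the first infinite value of the Szlenk index. Godefroy, Kalton, and Lancien \cite{GKL} proved that the condition $Sz(X)\leqslant\omega$, as well as summability of the Szlenk index, is preserved by uniform homeomorphisms of separable spaces. Baudier, Kalton, and Lancien \cite{BKL} proved that the class of separable, reflexive spaces with $Sz(X),Sz(X^*)\leqslant\omega$ is stable under coarse Lipschitz embeddings.

Coarse embeddings preserve much less, since $\ell_1$ coarsely embeds into $\ell_2$. Rigidity theorems for them therefore usually include a hypothesis which keeps $\ell_1$ away, as does the theorem of Mendel and Naor on cotype \cite{MN}. Kalton \cite{K} used interlacing graphs to show that a space with non-trivial type, or more generally with the alternating Banach--Saks property, is reflexive if it coarsely embeds into a reflexive space. A class which needs no such hypothesis was found by Baudier, Lancien, Motakis, and Schlumprecht \cite{BLMS}: the reflexive spaces with summable Szlenk index.

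The linear theory extends well beyond $\omega$. In particular, Causey \cite{C} introduced $q$-summable Szlenk index and developed it at every ordinal level. The higher levels also have a metric meaning. For an epsilon number $\gamma$, Motakis and Schlumprecht \cite{MS} characterized the separable, reflexive spaces with $Sz(X),Sz(X^*)\leqslant\gamma$ by the absence of a bi-Lipschitz copy of a certain bounded metric space. At large scales, on the other hand, Ribe's example \cite{R2} shows that a space with countable Szlenk index can be uniformly homeomorphic to one containing $\ell_1$. We are not aware of an earlier theorem in which a fixed bound $\gamma>\omega$ on the Szlenk index is preserved by coarse embeddings or by uniform homeomorphisms. Related results appear in \cite{BLMS2} and \cite{BLPP}.

We determine exactly which bounds survive coarse embeddings of asymptotically uniformly smoothable spaces. All Banach spaces are real. Suppose that a map $f$ between metric spaces satisfies
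$$\rho_1(d(x,x'))\leqslant d(f(x),f(x'))\leqslant\rho_2(d(x,x'))$$
with $\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ non-decreasing. It is a \emph{coarse embedding} if this can be arranged with $\rho_1$ unbounded. A \emph{uniform embedding} is a uniformly continuous injection with uniformly continuous inverse. We write $\CC_\gamma$ for the class of separable, reflexive spaces $X$ with $\max\{Sz(X),Sz(X^*)\}\leqslant\gamma$. Exponentiation is always ordinal exponentiation. The solutions of $2^\gamma=\gamma$ are $\omega$ and the epsilon numbers, that is, the solutions of $\omega^\gamma=\gamma$. We let $\overline{\gamma}$ be the least solution which is at least $\gamma$.

\begin{theorem}\label{rigid}
Let $\gamma$ be a countable ordinal with $2^\gamma=\gamma$, and let $Y\in\CC_\gamma$. Let $X$ be a Banach space which satisfies $Sz(X)\leqslant\omega$ or has non-trivial type. If $X$ coarsely embeds into $Y$, or if $B_X$ uniformly embeds into $Y$, then $X\in\CC_\gamma$.
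\end{theorem}

The example of $\ell_1$ shows that some hypothesis on $X$ is needed. For general $\gamma$, the theorem gives $X\in\CC_{\overline{\gamma}}$ whenever $Y\in\CC_\gamma$. The passage from $\gamma$ to $\overline{\gamma}$ comes from Ramsey's theorem, and our second result says that it cannot be improved.

\begin{theorem}\label{sharp}
Let $\gamma=\omega^\eta$ with $2\leqslant\eta<\omega_1$, and let $\beta<\overline{\gamma}$. There exist reflexive spaces $X,Y$, each having an unconditional basis and $2$-summable Szlenk index, such that
$$Sz(Y^*)\leqslant\gamma,\qquad Sz(X^*)>\beta,$$
and a map from $X$ into $Y$ which is both a coarse and a uniform embedding.
\end{theorem}

For instance, targets with $Sz(Y^*)\leqslant\omega^2$ admit domains whose dual indices are cofinal in $\epsilon_0=\sup\{\omega,\omega^\omega,\omega^{\omega^\omega},\ldots\}$. Together the two theorems give the following.

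\begin{corollary}\label{iff}
For $\gamma=\omega^\eta$ with $1\leqslant\eta<\omega_1$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\gamma$ is $\omega$ or an epsilon number.
\item Every $X$ with $Sz(X)\leqslant\omega$ which coarsely embeds into a member of $\CC_\gamma$ lies in $\CC_\gamma$.
\item Every $X$ with $Sz(X)\leqslant\omega$ which uniformly embeds into a member of $\CC_\gamma$ lies in $\CC_\gamma$.
\end{enumerate}
\end{corollary}

We also record some applications. Items (ii)--(iv) make no prior assumption on the domain.

\begin{theorem}\label{apps}
Let $\gamma$ be $\omega$ or a countable epsilon number.
\begin{enumerate}[(i)]
\item If $X$ is asymptotically uniformly smoothable or has non-trivial type, and $X$ coarsely embeds into a separable space with property $(\beta)$ of Rolewicz, then $X$ has an equivalent norm with property $(\beta)$.
\item The class of separable, reflexive spaces $X$ with summable Szlenk index and $Sz(X^*)\leqslant\gamma$ is stable under coarse embeddings. Different values of $\gamma$ give different classes.
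\item The class of members of $\CC_\gamma$ with non-trivial type is stable under coarse Lipschitz embeddings.
\item The class of separable, reflexive spaces $X$ with $Sz(X)\leqslant\omega$ and $Sz(X^*)\leqslant\gamma$ is stable under uniform homeomorphisms.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{rigid} starts from Kalton's idea of comparing the images of interlaced averages. His argument takes iterated weak limits along an infinite sequence. In a well-founded tree there is no such sequence, and we use a Ramsey theorem with ordinal bounds instead. Theorem \ref{sharp} rests on a non-linear map which replaces a tree of rank less than $2^\xi$ by a tree of rank at most $\xi$.

\section{Combinatorial preliminaries}

\subsection{Trees and ranks}

A \emph{tree} is a partially ordered set $T$ with a least element $o$ such that $[o,t]=\{s:s\leqslant t\}$ is a finite chain for each $t$. The immediate predecessor of $t\neq o$ is denoted by $t^-$. If $T$ is \emph{well-founded}, meaning that it has no infinite chain, we let $r_T(t)=\sup\{r_T(u)+1:u>t\}$ and $r(T)=r_T(o)$. Thus $r(T)\leqslant\beta$ precisely when there is a strictly decreasing map from $T$ into $[0,\beta]$. A collection of finite chains which is closed under taking initial segments will be regarded as a tree, ordered by end extension.

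\begin{fact}\label{slow}
Let $d\in\nn$ and let $\varphi:T\to[0,\beta]$ be non-increasing. If $\varphi(u)<\varphi(t)$ whenever $t<u$ and $|(t,u]|\geqslant d$, then $r(T)<\beta+\omega$.
\end{fact}

\begin{proof}
Let $n(t)<d$ be the maximum of $|(t,u]|$ over those $u\geqslant t$ with $\varphi(u)=\varphi(t)$. The map $t\mapsto d\cdot\varphi(t)+n(t)$ is strictly decreasing, and $d\cdot\beta+d<\beta+\omega$.
\end{proof}

\subsection{Homogeneous chains}

Suppose $c$ colors the $d$-element chains of $T$ with finitely many colors. We let $\Hom(T,c)$ be the tree of finite chains all of whose $d$-element subsets have the same color. The next lemma is proved by the classical method of Erd\H{o}s and Rado \cite{ER}, with an ordinal assignment in the spirit of \cite{KS}. Much finer results for pairs are in \cite{CD}. The symbol $\bigoplus$ denotes the natural sum of ordinals.

\begin{lemma}\label{ramsey}
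Let $2^\gamma=\gamma$ and let $T$ be well-founded. If $r(\Hom(T,c))<\gamma$, then $r(T)<\gamma$.
\end{lemma}

\begin{proof}
For $\gamma=\omega$ this is the finite Ramsey theorem. Let $\gamma$ be an epsilon number. We induct on $d$. If $d=1$, let $C_i(t)$ be the set of nodes of color $i$ in $[o,t]$. Then $t\mapsto\bigoplus_i r_{\Hom(T,c)}(C_i(t))$ is strictly decreasing, with values below $\gamma$.

Assume the result for $d$, and let $c$ color the $(d+1)$-element chains. Given a finite chain $e$ and nodes $u,v$ above all members of $e$, write $u\equiv_e v$ if $c(s\cup\{u\})=c(s\cup\{v\})$ for every $d$-element set $s\subset e$. This equivalence relation has a finite number $N(e)$ of classes. Let $E$ be the tree of chains $t_1<\ldots<t_n$ such that $t_{i+1}\equiv_{\{t_1,\ldots,t_i\}}t_j$ whenever $i<j\leqslant n$.

For $e\in E$ with $|e|\geqslant2$, let $e^\flat$ be the second largest member of $e$. Give a chain $e_1<\ldots<e_d$ of $E$ the color
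$$c'(\{e_1,\ldots,e_d\})=c(\{e_1^\flat,\ldots,e_d^\flat,\max e_d\})$$
if $|e_1|\geqslant2$, and one additional color otherwise. If $e_1<\ldots<e_m$ is homogeneous for $c'$, the definition of $E$ shows that $e_3^\flat<\ldots<e_m^\flat$ is homogeneous for $c$. Hence $r(\Hom(E,c'))\leqslant r(\Hom(T,c))+2$, and the inductive hypothesis gives $r(E)<\gamma$.

For $t\in T$, build a chain $e(t)$ as follows. Start with the empty chain. Having built $e$, append the least node $u\leqslant t$ which lies above $e$ and satisfies $u\equiv_e t$. Stop when $t$ has been appended. Then $e(t)\in E$, and $e(u)=e(t)\cap[o,u]$ for each $u\in e(t)$. Therefore
$$D(t)=\{\varnothing\}\cup\{e(u):u\leqslant t\}$$
is a finite subset of $E$ closed under initial segments. If $u<v$, $e(u)=e\cup\{u\}$, and $e(v)=e\cup\{v\}$, then $u\not\equiv_e v$ by the minimality of $v$. So the number $n_t(e)$ of immediate successors of $e$ in $D(t)$ is at most $N(e)$. Put
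$$\Phi(t)=\bigoplus_{e\in D(t)}\omega^{r_E(e)}\cdot\bigl(N(e)-n_t(e)\bigr).$$
The set $D(t)$ arises from $D(t^-)$ by attaching one leaf to some $e$. This removes one summand $\omega^{r_E(e)}$ and adds finitely many summands with a smaller exponent. Thus $\Phi$ is strictly decreasing, and $r(T)\leqslant\Phi(o)<\omega^{r(E)+1}<\gamma$.
\end{proof}

\section{Szlenk index}

For a weak$^*$-compact set $K\subset X^*$ and $\ee>0$, the set $s_\ee(K)$ is obtained by deleting from $K$ its relatively weak$^*$-open subsets of diameter at most $\ee$. Iterating, with intersections at limit ordinals, gives the sets $s_\ee^\zeta(K)$. The least $\zeta$ for which $s^\zeta_\ee(K)$ is empty is $Sz(K,\ee)$, with the value $\infty$ if there is none. We put $Sz(K)=\sup_{\ee>0}Sz(K,\ee)$ and $Sz(X)=Sz(B_{X^*})$, which is an isomorphic invariant. By compactness, $Sz(K,\ee)$ is never a limit ordinal. As in \cite{C}, $X$ has \emph{$q$-summable Szlenk index} if $\sum_i\ee_i^q$ is bounded over all $\ee_1,\ldots,\ee_n$ for which $s_{\ee_1}\ldots s_{\ee_n}(B_{X^*})\neq\varnothing$. \emph{Summable} means $1$-summable.

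Let $\varrho_X(\tau)$ be the supremum of $\limsup_\lambda\|z+\tau h_\lambda\|-1$ over $z\in S_X$ and weakly null nets $(h_\lambda)\subset B_X$. The norm is \emph{asymptotically uniformly smooth} if $\varrho_X(\tau)/\tau\to0$ as $\tau\to0^+$. A space with such a norm has $Sz(X)\leqslant\omega$. Conversely, a separable space with $Sz(X)\leqslant\omega$ has such an equivalent norm \cite{KOS}, and it has $q$-summable Szlenk index for some $q$ \cite{C}.

We will use two results of Schlumprecht.

\begin{theorem}[{\cite[Main Theorem and Theorem C]{S}}]\label{schl}
\leavevmode
\begin{enumerate}[(i)]
\item Every separable, reflexive space $Y$ embeds isomorphically into a reflexive space $W$ with a basis such that $Sz(W)=Sz(Y)$ and $Sz(W^*)=Sz(Y^*)$.
\item If $X^*$ is separable, $K\subset B_{X^*}$ is weak$^*$-compact and norming, and $Sz(K)\leqslant\omega^\eta$, then $Sz(X)\leqslant\omega^\eta$.
\end{enumerate}
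\end{theorem}

\begin{fact}\label{far}
Let $K\subset Z^*$ be weak$^*$-compact, let $V$ be a weak$^*$-neighborhood of a point $z^*\in s_{5\sigma}(K)$, and let $G\subset Z^*$ be finite. There exist $w^*\in V\cap K$ and $z\in B_Z$ such that $w^*(z)>\sigma$ and every member of $G$ vanishes at $z$.
\end{fact}

\begin{proof}
Take a net $(z_\lambda^*)\subset V\cap K$ converging weak$^*$ to $z^*$ with $\|z^*_\lambda-z^*\|>5\sigma/2$. If the conclusion fails, there are $g_\lambda\in\text{span}(G)$ with $\|z_\lambda^*-g_\lambda\|\leqslant\sigma$. Along a subnet, $g_\lambda$ converges in norm to some $g$, and $\|z^*-g\|\leqslant\sigma$. Then $\limsup\|z_\lambda^*-z^*\|\leqslant2\sigma$ along this subnet, which is absurd.
\end{proof}

Fix $X$ and an infinite ordinal $\gamma$. Let $S$ be the tree of finite sequences $((\zeta_i,F_i))_{i=1}^m$, where $\gamma>\zeta_1>\ldots>\zeta_m$ and each $F_i$ is a finite subset of $X$. The last pair of $t\neq\varnothing$ is written $(\zeta_t,F_t)$, and $\zeta_\varnothing=\gamma$. The next proposition is all that we need about the domain of the embedding.

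\begin{proposition}\label{domain}
Let $X\notin\CC_\gamma$ be separable. Assume that $X$ is asymptotically uniformly smooth or has non-trivial type. There exists $\ee>0$ such that for every $\delta>0$ one can find $k\in\nn$ and $(x_t)_{t\in S\setminus\{\varnothing\}}\subset B_X$ with the following properties.
\begin{enumerate}[(i)]
\item If $\varnothing<s\leqslant t$, $x\in\text{\emph{co}}\{x_u:s\leqslant u\leqslant t\}$, and $z\in F_s$, then $\|x-z\|\geqslant\ee$.
\item If $\varnothing<u_1<\ldots<u_{2k}$, then $\bigl\|\sum_{l\in A}x_{u_l}-\sum_{l\notin A}x_{u_l}\bigr\|\leqslant\delta k$ for some $k$-element set $A\subset\{1,\ldots,2k\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first arrange (i). In each of three cases we recursively choose weak$^*$-open sets $V_t$ which decrease along branches, starting with the whole space.

Case 1: $X$ is not reflexive. Fix $x^{**}\in B_{X^{**}}$ at distance greater than $\ee=1/2$ from $X$. Every $V_t\subset X^{**}$ will contain $x^{**}$. Given $t\neq\varnothing$, choose $x_t^*\in B_{X^*}$ vanishing on $F_t$ with $x^{**}(x_t^*)>\ee$. By Goldstine's theorem, the set $V_{t^-}\cap\{x_t^*>\ee\}$ contains some $x_t\in B_X$. Let $V_t$ be any neighborhood of $x^{**}$ inside this set.

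Case 2: $X$ is reflexive and $Sz(X^*)>\gamma$. Fix $\ee>0$ and $x_\varnothing\in s_{5\ee}^\gamma(B_X)$. Given $t\neq\varnothing$, Fact \ref{far} provides $x_t\in V_{t^-}\cap s_{5\ee}^{\zeta_t}(B_X)$ and $x_t^*\in B_{X^*}$ vanishing on $F_t$ with $x_t^*(x_t)>\ee$. Let $V_t$ be any neighborhood of $x_t$ inside $V_{t^-}\cap\{x_t^*>\ee\}$.

In both cases $x_s^*(x_u)>\ee$ whenever $\varnothing<s\leqslant u$, which gives (i).

Case 3: $Sz(X)>\gamma$. Fix $\ee>0$ and $x_\varnothing^*\in s_{15\ee}^\gamma(B_{X^*})$. Given $t\neq\varnothing$, let $V$ consist of the members of $V_{t^-}$ which differ from $x_{t^-}^*$ by less than $\ee$ on $F_t$. Fact \ref{far} provides $x_t^*\in V\cap s_{15\ee}^{\zeta_t}(B_{X^*})$ and $x_t\in B_X$ such that $x_t^*(x_t)>3\ee$ and $x_u^*(x_t)=0$ for all $u<t$. Let $V_t=\{x^*\in V:x^*(x_t)>3\ee\}$. If $\varnothing<s\leqslant u\leqslant t$ and $z\in F_s$, then $(x_t^*-x_{s^-}^*)(x_u-z)>2\ee$. This gives (i).

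If $X$ has type $p>1$ with constant $C$, then $\|\sum_{l=1}^k\pm(x_{u_{2l}}-x_{u_{2l-1}})\|\leqslant2Ck^{1/p}$ for some choice of signs. So (ii) holds for large $k$.

If $X$ is asymptotically uniformly smooth, then Case 1 or Case 2 applies. Choose $M$ such that $\varrho_X(\tau)\leqslant\delta\tau/8$ for $\tau\leqslant2/M$. For each $z\in X$ there is then a weak neighborhood $U_z$ of $0$ such that
$$\|z+h\|\leqslant\max\{\|z\|+\delta/2,\ M+2\}\qquad(h\in U_z\cap2B_X).$$
In the construction, take $V_t$ so small that differences of points of $V_t\cap X$ lie in $U_z$ for each of the finitely many vectors $z=\sum_{\varnothing<u\leqslant t}a_ux_u$ with $a_u\in\{-1,0,1\}$. Induction on $k$ gives $\|\sum_{l=1}^k(x_{u_{2l}}-x_{u_{2l-1}})\|\leqslant M+2+k\delta/2$, and again (ii) holds for large $k$.
\end{proof}

We now turn to the range. Let $Z$ have a bimonotone, shrinking basis, and write $P_I$ for the projection onto an interval $I\subset\nn$, both in $Z$ and in $Z^*$. Fix $\theta>0$. A sequence $J=(I_1,\ldots,I_m)$ of successive finite intervals, possibly with $m=0$, is \emph{$\theta$-heavy in $Z^*$} if the set
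$$K(J)=\{z^*\in B_{Z^*}:\|P_{I_i}z^*\|\geqslant\theta\text{ for all }i\leqslant m\}$$
is non-empty.

\begin{lemma}\label{heavy}
Suppose $Sz(Z)\leqslant\gamma$, where $\gamma$ is a limit ordinal. There exist $\beta<\gamma$, integers $N(j)$ for $j\geqslant0$, and a map $\varphi$ from the $\theta$-heavy sequences into $[0,\beta)$ with the following properties. The map $\varphi$ does not increase under extension. Moreover, if $J\smallfrown I$ is $\theta$-heavy, the intervals of $J$ lie in $[1,j]$, and $\min I>N(j)$, then $\varphi(J\smallfrown I)<\varphi(J)$.
\end{lemma}

\begin{proof}
Let $K^\zeta=s_{\theta/2}^\zeta(B_{Z^*})$ and $\beta=Sz(B_{Z^*},\theta/2)<\gamma$. The set $K(J)$ is weak$^*$-compact, so there is a largest $\zeta$ for which it meets $K^\zeta$. Call it $\varphi(J)$. Clearly $\varphi$ does not increase under extension.

We claim that for some $n$, every $z^*\in K(J)\cap K^{\varphi(J)}$ satisfies $\|P_{(n,\infty)}z^*\|<\theta$. Otherwise choose a counterexample $z_n^*$ for each $n$, and pass to a subsequence converging weak$^*$ to some $z^*\in K(J)\cap K^{\varphi(J)}$. Since the basis is shrinking, $\liminf\|z_n^*-z^*\|\geqslant\theta$. Then $z^*\in K^{\varphi(J)+1}$, contrary to the definition of $\varphi(J)$. It remains to let $N(j)$ be an $n$ which works for all of the finitely many $J$ lying in $[1,j]$.
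\end{proof}

\section{The classes $\CC_\gamma$}

\begin{proposition}\label{core}
Let $2^\gamma=\gamma$ and let $W\in\CC_\gamma$ have a bimonotone basis. Let $f:B_X\to W$ be a bounded map with finitely supported values such that $\|f(x)-f(x')\|\geqslant1$ whenever $\|x-x'\|\geqslant\ee$. Suppose $(x_t)_{t\in S\setminus\{\varnothing\}}\subset B_X$ satisfies Proposition \ref{domain}(i). Then for every $k\in\nn$ there exist $\varnothing<u_1<\ldots<u_{2k}$ such that
$$\Bigl\|f\Bigl(\frac1k\sum_{l\in A}x_{u_l}\Bigr)-f\Bigl(\frac1k\sum_{l\notin A}x_{u_l}\Bigr)\Bigr\|>\frac18$$
for every $k$-element set $A\subset\{1,\ldots,2k\}$.
\end{proposition}

\begin{proof}
Let $M\geqslant1$ be a bound for $\|f\|$ and let $\theta=1/(16kM)$. Apply Lemma \ref{heavy} to $Z=W$ and to $Z=W^*$. We may use the same $\beta<\gamma$ and the same integers $N(j)$ for both.

For $j\geqslant0$, let $D_j=\{x\in B_X:\|P_{(j,\infty)}f(x)\|\leqslant1/4\}$. The map $P_{[1,j]}f$ sends an $\ee$-separated subset of $D_j$ injectively onto a bounded, $1/2$-separated subset of a finite dimensional space. Hence there is a finite set $G_j$ such that each point of $D_j$ has distance less than $\ee$ from some point of $G_j$.

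For a $k$-element chain $B\subset S\setminus\{\varnothing\}$, let $y_B=f(\frac1k\sum_{u\in B}x_u)$. We define a subtree $T\subset S$ and integers $j_t$, $t\in T$, beginning with $j_\varnothing=0$. The immediate successors in $T$ of a node $t\in T$ are the sequences $t\smallfrown(\zeta,G_{j_t})$ with $\zeta<\zeta_t$. For $t\neq\varnothing$, choose $j_t$ larger than $j_u$ and $N(j_u)$ for all $u<t$, and so large that $y_B$ is supported in $[1,j_t]$ for every $k$-element set $B\subset(\varnothing,t]$. Note that $r(T)=\gamma$.

Let $B\subset T\setminus\{\varnothing\}$ be a $k$-element chain with least member $s$ and greatest member $t$. Since $F_s=G_{j_{s^-}}$, the average $\frac1k\sum_{u\in B}x_u$ does not lie in $D_{j_{s^-}}$. We may therefore fix $y_B^*\in B_{W^*}$, supported in $(j_{s^-},j_t]$, with $y_B^*(y_B)>1/4$.

Let $d=4k+1$. Given a chain $v_0<\ldots<v_{4k}$ in $T$, put
$$u_l=v_{2l-1},\qquad I_l=(j_{v_{2l-2}},j_{v_{2l}}]\qquad(1\leqslant l\leqslant2k),$$
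and write $y_A,y_A^*$ for the vector and the functional attached to $\{u_l:l\in A\}$. Call the chain \emph{good} if for every $k$-element set $A$ and every $l\notin A$,
\begin{equation}\label{good}
\|P_{I_l}y_A\|<M\theta\qquad\text{and}\qquad\|P_{I_l}y_A^*\|<\theta.
\end{equation}
A good chain proves the proposition. Indeed, $y_A^*$ is supported in $\bigcup_lI_l$, so
$$|y_A^*(y_{A^c})|\leqslant\sum_{l\in A}\|P_{I_l}y_{A^c}\|+M\sum_{l\notin A}\|P_{I_l}y_A^*\|<2kM\theta=\frac18,$$
while $y_A^*(y_A)>1/4$.

Suppose that no chain is good. Color each $d$-element chain by a choice of $A$, $l\notin A$, and one of the two inequalities in \eqref{good} which fails. Call this coloring $c$. Consider a homogeneous chain $C=\{t_1<\ldots<t_n\}$ with $n\geqslant d$, and let $A,l$ be given by its color. For $1\leqslant i\leqslant n/d-1$, form the $d$-element chain consisting of the first $2l-2$ members of $C$, the nodes $t_{id},t_{id+1},t_{id+2}$, and the last $4k-2l$ members of $C$. Its interval $I_l$ is $(j_{t_{id}},j_{t_{id+2}}]$. Because $l\notin A$, its vector $y_A$ and its functional $y_A^*$ do not depend on $i$. It follows that
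$$J(C)=\bigl((j_{t_{id}},j_{t_{id+2}}]\bigr)_{1\leqslant i\leqslant n/d-1}$$
is $\theta$-heavy in $W$, as witnessed by $y_A/M$, or in $W^*$, as witnessed by $y_A^*$. The color determines which alternative we use.

Assign to $C$ the corresponding ordinal $\varphi(J(C))<\beta$, and assign $\beta$ to the chains with fewer than $d$ members. This assignment is non-increasing on $\Hom(T,c)$. By the choice of the integers $j_t$ and Lemma \ref{heavy}, it strictly decreases whenever $d$ nodes are appended. Fact \ref{slow} gives $r(\Hom(T,c))<\beta+\omega\leqslant\gamma$. Lemma \ref{ramsey} now gives $r(T)<\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Theorem \ref{schl}(i) and a renorming, we may replace $Y$ by a space $W\in\CC_\gamma$ with a bimonotone basis. For each $\ee>0$ there exist $\delta>0$ and $f_0:B_X\to W$ such that
\begin{equation}\label{two}
\begin{aligned}
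\|x-x'\|\geqslant\ee&\ \Longrightarrow\ \|f_0(x)-f_0(x')\|\geqslant2,\\
\|x-x'\|\leqslant\delta&\ \Longrightarrow\ \|f_0(x)-f_0(x')\|\leqslant1/16.
\end{aligned}
\end{equation}
Indeed, a uniform embedding of $B_X$ has a multiple with these properties. If $g$ is a coarse embedding, take $f_0(x)=2g(Lx)/\rho_1(L\ee)$ and $\delta=1/L$ with $L$ large. The first implication shows that $X$ is separable. The second shows, by convexity of $B_X$, that $f_0$ is bounded.

If $Sz(X)\leqslant\omega$, give $X$ an equivalent asymptotically uniformly smooth norm whose ball lies in the original ball. This does not affect the hypotheses. Suppose $X\notin\CC_\gamma$. Take $\ee$ from Proposition \ref{domain}, then $\delta$ and $f_0$ as in \eqref{two}, and then $k$ and $(x_t)$ from Proposition \ref{domain}. Let $f$ be a map with finitely supported values which is within $1/32$ of $f_0$. For the chain given by Proposition \ref{core} and the set $A$ given by Proposition \ref{domain}(ii), the images of the two averages are at distance both greater than $1/8$ and at most $1/8$. This is a contradiction.
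\end{proof}

\section{The spaces $Z_\F$}

By a \emph{compact family} on a countable set $\Sigma$, we mean a collection $\F$ of finite subsets of $\Sigma$ which contains the singletons, is closed under taking subsets, and is compact in $\{0,1\}^\Sigma$. Its Cantor--Bendixson derivatives are $\F^{(\zeta)}$, and $i(\F)$ is the least $\zeta$ with $\F^{(\zeta)}=\varnothing$. On $c_{00}(\Sigma)$ define the lattice norms
$$|u|_\F=\inf\Bigl\{\sum_nc_n:c_n\geqslant0,\ F_n\in\F,\ |u|\leqslant\sum_nc_n1_{F_n}\Bigr\},\qquad\|x\|=|x^2|_\F^{1/2}.$$
Let $E_\F$ and $Z_\F$ be the respective completions, so that $Z_\F$ is the $2$-convexification of $E_\F$. We observe that
\begin{equation}\label{trans}
|u|_\F\geqslant\sum_{s\in A}|u(s)|\quad\text{if }|A\cap F|\leqslant1\text{ for every }F\in\F.
\end{equation}
The union of compact families on disjoint sets is denoted by $\sqcup$. It corresponds to the $\ell_1$ sum of the spaces $E_\F$ and to the $\ell_2$ sum of the spaces $Z_\F$.

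\begin{proposition}\label{Z}
The space $Z_\F$ is reflexive and has $2$-summable Szlenk index. If $i(\F)\leqslant\omega^\eta$, then $Sz(Z_\F^*)\leqslant\omega^\eta$. If $\F^{(\beta)}\neq\varnothing$, then $Sz(Z_\F^*)>\beta$.
\end{proposition}

\begin{proof}
Disjointly supported vectors in $Z=Z_\F$ satisfy $\|x+y\|^2\leqslant\|x\|^2+\|y\|^2$. Hence the basis is shrinking, and disjointly supported functionals satisfy the reverse inequality. It follows that every $z^*\in s_\ee(aB_{Z^*})$ has $\|z^*\|^2\leqslant a^2-\ee^2/4$. This gives $2$-summability.

Let $V$ be the completion of $c_{00}(\Sigma)$ under $\max_{F\in\F}\sum_{s\in F}|\phi(s)|$. The dual norm on $c_{00}(\Sigma)$ is $|\cdot|_\F$. The set $K$ of $\{-1,0,1\}$-valued functions with support in $\F$ is a countable, weak$^*$-compact, norming subset of $B_{V^*}$. So $V$ embeds into $C(K)$ and has separable dual. Its unconditional basis is therefore shrinking, and $V^*=E_\F$. The support map $K\to\F$ is continuous and finite-to-one, whence $Sz(K)\leqslant i(\F)$. If $i(\F)\leqslant\omega^\eta$, Theorem \ref{schl}(ii) gives $Sz(V)\leqslant\omega^\eta$.

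The map $x\mapsto x|x|$ is a homeomorphism of $B_Z$ onto $B_{V^*}$ for pointwise convergence. Since the basis of $Z$ is shrinking, $B_Z$ is weakly compact. The inequality $(a-b)^2\leqslant2\bigl|a|a|-b|b|\bigr|$ shows that $Sz(B_Z,\ee)\leqslant Sz(B_{V^*},\ee^2/2)$, and so $Sz(Z^*)\leqslant Sz(V)$.

Finally, $F\mapsto1_F$ is a homeomorphism of $\F$ onto a $1$-separated subset of $B_Z$ with the weak topology. Thus $1_F\in s_{1/2}^\beta(B_Z)$ for every $F\in\F^{(\beta)}$.
\end{proof}

Let $B_\F^+$ be the set of non-negative $u\in c_{00}(\Sigma)$ with $|u|_\F\leqslant1$. For compact families $\F$ on $\Sigma$ and $\G$ on $\Sigma'$, we write $\F\preceq\G$ if there is a uniformly continuous map $w:B_\F^+\to B_\G^+$ with the following property. For every $\ee>0$ there exists $c>0$ such that for each cofinite $\Omega'\subset\Sigma'$ there is a cofinite $\Omega\subset\Sigma$ with
$$|u1_\Omega|_\F\geqslant\ee\ \Longrightarrow\ |w(u)1_{\Omega'}|_\G\geqslant c.$$
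This relation is reflexive and transitive. Also, $\F_1\preceq\G_1$ and $\F_2\preceq\G_2$ imply $\F_1\sqcup\F_2\preceq\G_1\sqcup\G_2$, by means of $(u_1,u_2)\mapsto\frac12(w_1(u_1),w_2(u_2))$.

The map $w$ need not be injective. It only has to place mass far out whenever $u$ has mass far out. At each such place we can then record the position of a point relative to a finite net, using bump functions as in Aharoni's embedding \cite{A}.

\begin{proposition}\label{embed}
Let $\F\preceq\G$ be compact families on infinite sets. There exist a compact family $\HH$ with $i(\HH)\leqslant i(\G)+1$ and a map $Z_\F\to Z_\HH$ which is both a coarse and a uniform embedding.
\end{proposition}

\begin{proof}
Identify both underlying sets with $\nn$. Let $\psi:[0,\infty)\to[0,1]$ be the $1$-Lipschitz function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $x\in c_{00}\subset Z_\F$, put
$$\bar x=\min\{|x|,1\},\qquad a_n(x)=\|\bar x1_{[n,\infty)}\|,\qquad\pi(x)(n)=\psi(a_n(x))\bar x(n).$$
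Then $\|\pi(x)\|\leqslant3$. Moreover, $\pi$ is $4$-Lipschitz, because
$$|\pi(x)-\pi(x')|\leqslant|x-x'|+\|x-x'\|\min\{\bar x,\bar x'\}1_{[m,\infty)},$$
where $m$ is the least index with $a_m(x)<3$ or $a_m(x')<3$. If $\|x1_{[n,\infty)}\|\geqslant1$, then $a_n(x)\geqslant1$. The last $m$ with $a_m(x)\geqslant1$ has $a_m(x)<2$, and therefore $\|\pi(x)1_{[n,\infty)}\|\geqslant1$.

Let $w$ witness $\F\preceq\G$, and set $v(x)=1_{\{1\}}+w(\pi(x)^2/9)$. This is a bounded, uniformly continuous map from $c_{00}$ into $E_\G$. There exist $c\in(0,1]$ and $n_1<n_2<\ldots$ such that
$$\|x1_{[n_l,\infty)}\|\geqslant1\ \Longrightarrow\ |v(x)1_{[l,\infty)}|_\G\geqslant c.$$
For $l=1$ the conclusion holds for every $x$. Thus, if $l(x)$ is the least $l$ with $\|x1_{[n_{l+1},\infty)}\|<1$, then
\begin{equation}\label{locate}
|v(x)1_{[l(x),\infty)}|_\G\geqslant c.
\end{equation}

For integers $j\geqslant0$ and $l\geqslant1$, fix a finite $1$-net $\Delta_{j,l}$ in the set of vectors of $Z_\F$ which are supported in $[1,n_{l+1})$ and have norm at most $j+1$. Let $\HH_j$ consist of the subsets of $\{(l,z):l\in\nn,\ z\in\Delta_{j,l}\}$ whose projection to the first coordinate lies in $\G$. This is a compact family. The projection $\HH_j\to\G$ is continuous and finite-to-one, so $i(\HH_j)\leqslant i(\G)$. The norm of $Z_{\HH_j}$ is given by $\|y\|^2=|(\max_zy(l,z)^2)_l|_\G$. Define $g:c_{00}\to Y_0=(\oplus_jZ_{\HH_j})_{\ell_2}$ by
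$$g(x)(j,l,z)=\bigl(1-\bigl|\|x\|-j\bigr|\bigr)_+\ v(x)(l)^{1/2}\ \psi(\|x-z\|).$$
For each $x$, at most two values of $j$ contribute. Since $(\sqrt a-\sqrt b)^2\leqslant|a-b|$, the map $g$ is bounded and uniformly continuous.

Suppose $\|x-x'\|\geqslant5$, and take $j$ within $1/2$ of $\|x\|$. For each $l\geqslant l(x)$ there is $z\in\Delta_{j,l}$ with $\|x-z\|\leqslant2$, and then $\|x'-z\|\geqslant3$. By \eqref{locate}, $\|g(x)-g(x')\|\geqslant\sqrt c/2$. Extend $g$ to $Z_\F$ by continuity. The same lower estimate then holds whenever $\|x-x'\|\geqslant6$.

We finish with the usual sum of rescalings. Choose $L_m>0$ such that $\|g(x)-g(x')\|\leqslant2^{-m}$ whenever $\|x-x'\|\leqslant m/L_m$, and let
$$f(x)=\bigl(g(x/L_m)-g(0),\ 2^{-m}g(mx)\bigr)_{m=1}^\infty\in\ell_2(Y_0\oplus_2Y_0).$$
If $\|x-x'\|\leqslant m$, the $m$-th term of $f(x)-f(x')$ has norm $O(2^{-m})$. So $f$ is well defined and uniformly continuous, and $\|f(x)-f(x')\|$ is bounded in terms of $\|x-x'\|$. The first components give
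$$\|f(x)-f(x')\|^2\geqslant\frac c4\,\bigl|\{m:6L_m\leqslant\|x-x'\|\}\bigr|,$$
so $f$ is a coarse embedding. The second components give $\|f(x)-f(x')\|\geqslant2^{-m-1}\sqrt c$ when $\|x-x'\|\geqslant6/m$, so $f$ is a uniform embedding. The range is $Z_\HH$, where $\HH$ is the disjoint union of countably many copies of each $\HH_j$. This family is compact, and $\HH^{(i(\G))}\subset\{\varnothing\}$.
\end{proof}

\section{Lowering the rank of a tree}

Throughout this section, trees are countably infinite and well-founded. Let $\Ch(T)$ be the collection of chains of $T$. Any $\G\subset\Ch(T)$ which is closed under taking subsets is compact, because a limit of chains is a chain and hence finite. If members of $\G$ different from $F$ converge to $F$, then they are eventually proper end extensions of $F$. Consequently
\begin{equation}\label{cb}
i(\G)\leqslant r(\G)+1,\qquad\text{and in particular}\qquad i(\Ch(T))\leqslant r(T)+2.
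\end{equation}

\subsection{Measures on trees}

For non-negative $u\in c_{00}(T)$, let $\hat u(t)$ be the maximum of $\sum_{s\in A}u(s)$ over antichains $A\subset\{s:s\geqslant t\}$. Then $\mu(t)=\hat u(t)-\sum_{s^-=t}\hat u(s)$ is non-negative and finitely supported, and
$$u\leqslant\hat u=\sum_{p\in T}\mu(p)1_{[o,p]}.$$
Together with \eqref{trans}, this shows that $|u|_{\Ch(T)}=\hat u(o)=\mu(T)$.

To $u\in B_{\Ch(T)}^+$ we attach the probability measure $\nu$ obtained from $\mu$ by placing the missing mass at $o$. Define
$$m(t)=\nu(\{p:p\geqslant t\}),\qquad h(t)=\frac{\nu(t)}{m(t)}\in[0,1],\qquad H(t)=\sum_{s\leqslant t}h(s),$$
where $0/0=0$. Note that $m(t)=\hat u(t)$ for $t\neq o$, and that $\int H\,d\nu=\sum_tm(t)h(t)=1$. Every function on $T$ is given the value $0$ at the formal symbol $o^-$.

Let $u'\in B_{\Ch(T)}^+$ be a second vector, mark the objects attached to it with primes, and let $\delta=|u-u'|_{\Ch(T)}$. Since $|m-m'|\leqslant\widehat{|u-u'|}$, there are $c_p\geqslant0$ such that
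\begin{equation}\label{dom}
|m-m'|\leqslant\sum_pc_p1_{[o,p]},\qquad\sum_pc_p=\delta.
\end{equation}
Summation by parts gives, for any scalar or vector valued function $g$ on $T$,
\begin{equation}\label{abel}
\int g\,d(\nu-\nu')=\sum_t(m(t)-m'(t))\,(g(t)-g(t^-)).
\end{equation}
We will use $e^{-H}$ as a clock along the branches. The next lemma says that this clock is stable. It is a discrete relative of the estimates for compensators in \cite{BP}.

\begin{lemma}\label{clock}
Let $\Delta(p)=\max_{t\leqslant p}|e^{-H(t)}-e^{-H'(t)}|$. For all $0<\sigma\leqslant1\leqslant M$,
$$\int\Delta\,d\nu\leqslant\sigma+e^{1-M}+26M\delta/\sigma^2.$$
\end{lemma}

\begin{proof}
Put $D=H-H'$. Let $Q$ be the set of $t$ such that $|D(s)|\leqslant\sigma$ and $H(s)\leqslant M$ for all $s<t$. This set contains $o$ and is closed under taking predecessors. On $Q$ we have $|D|\leqslant2$, $H\leqslant M+1$, and $H'\leqslant M+2$. Let $q(p)$ be the last node of $Q\cap[o,p]$, and let $g=D1_Q$.

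The inequality $a(a-b)\geqslant(a^2-b^2)/2$ gives $\sum_{t\leqslant p}g(t)(h(t)-h'(t))\geqslant D(q(p))^2/2$. We integrate this and use the identity $m(h-h')=(\nu-\nu')+(m'-m)h'$ to obtain
$$\frac12\int D(q(p))^2\,d\nu(p)\leqslant\int g\,d(\nu-\nu')+\sum_t(m'(t)-m(t))h'(t)g(t).$$
For every $p$,
$$\sum_{t\leqslant p}|g(t)-g(t^-)|\leqslant2M+5,\qquad\sum_{t\leqslant p}h'(t)|g(t)|\leqslant2M+4.$$
By \eqref{dom} and \eqref{abel}, it follows that $\int D(q(p))^2\,d\nu(p)\leqslant2(4M+9)\delta\leqslant26M\delta$. Hence $|D(q(p))|\leqslant\sigma$ outside a set of measure at most $26M\delta/\sigma^2$.

Suppose $|D(q(p))|\leqslant\sigma$. Then $|D|\leqslant\sigma$ on $[o,q(p)]$. If $q(p)\neq p$, we must have $H(q(p))>M$, so $e^{-H}$ and $e^{-H'}$ are both at most $e^{1-M}$ on $[q(p),p]$. In either case $\Delta(p)\leqslant\sigma+e^{1-M}$. Since $\Delta\leqslant1$ everywhere, the lemma follows.
\end{proof}

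\subsection{From $2^\xi$ to $\xi$}

We now write the rank of each node in base $2$ and retain only the position of the leading digit which changes at each step. For finite ordered sets, the analogous passage to the length of a common prefix is used in differential privacy to select an interior point \cite{BNSV}. The clock allows us to carry it out on all branches at once.

\begin{theorem}\label{log}
If $r(T)<2^\xi$, there exist a tree $T'$ with $r(T')\leqslant\xi$ and a compact family $\G$ with $i(\G)\leqslant\omega+1$ such that $\Ch(T)\preceq\Ch(T')\sqcup\G$.
\end{theorem}

\begin{proof}
Write $r_T(t)=2^{\zeta_1}+\ldots+2^{\zeta_n}$ with $\xi>\zeta_1>\ldots>\zeta_n$, and let $a(t)=\{\zeta_1,\ldots,\zeta_n\}$. Define the \emph{level} of a node by $\lambda(o)=\xi$ and $\lambda(t)=\max(a(t^-)\triangle a(t))$ for $t\neq o$. Since the rank decreases, $\lambda(t)\in a(t^-)\setminus a(t)$. Write
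\begin{align*}
s\searrow t&\quad\text{if }s\leqslant t\text{ and all nodes of }(s,t]\text{ have level less than }\lambda(s),\\
s\nearrow t&\quad\text{if }s<t\text{ and all nodes of }(s,t)\text{ have level less than }\lambda(t).
\end{align*}
If $s\nearrow t$, the digit in position $\lambda(t)$ does not change between $s$ and $t^-$. Therefore $\lambda(t)\in a(s)$, and in particular $\lambda(t)\neq\lambda(s)$. It follows that on each segment of $T$ the greatest level is attained exactly once.

Let $T'$ be the set $T$ ordered by $\searrow$. This is a tree with least element $o$ on which $\lambda$ is strictly decreasing, so $r(T')\leqslant\xi$. Let $\G$ consist of $\{o\}$ and all chains of $T$ which are contained in $\{t:s\nearrow t\}$ for some $s$. If $t_1<\ldots<t_n$ is such a chain, then $\lambda(t_2),\ldots,\lambda(t_n)$ are distinct members of $a(t_1)$. Thus $n$ is bounded in terms of $t_1$. Hence $r(\G)\leqslant\omega$, and $i(\G)\leqslant\omega+1$ by \eqref{cb}.

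Fix $u\in B_{\Ch(T)}^+$ and put $\tau(t)=e^{-H(t^-)}-e^{-H(t)}\geqslant0$. For $p\in T$ define the functions
$$L_p=\sum_{t\leqslant p}\tau(t)1_{\{b\,:\,b\searrow t\}},\qquad R_p=\sum_{t\leqslant p}\tau(t)1_{\{b\leqslant p\,:\,t\nearrow b\}}.$$
Since $\sum_{t\leqslant p}\tau(t)\leqslant1$, we have $L_p\in B_{\Ch(T')}^+$ and $R_p\in B_\G^+$. Both take values in $[0,1]$, and both increase pointwise as $p$ increases. Let
$$w_1=\int L_p^2\,d\nu(p),\qquad w_2=\int R_p^2\,d\nu(p),\qquad w(u)=\tfrac12(w_1,w_2).$$
We show that $w$ has the two required properties.

\emph{Uniform continuity.} Let $u'$ and $\delta$ be as above. For each $b$, the number $L_p(b)$ is the sum of $\tau$ over a segment of $[o,p]$, possibly empty, which does not depend on $u$. Therefore $|L_p-L_p'|\leqslant2\Delta(p)$ and $|L_p^2-(L_p')^2|\leqslant2\Delta(p)(L_p+L_p')$ pointwise. Since $p\mapsto(L_p')^2$ is increasing, \eqref{dom} and \eqref{abel} give the pointwise bound
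$$\Bigl|\int(L_p')^2\,d(\nu-\nu')(p)\Bigr|\leqslant\sum_pc_p(L_p')^2.$$
We conclude that $|w_1-w_1'|_{\Ch(T')}\leqslant4\int\Delta\,d\nu+\delta$. The same argument gives the same bound for $|w_2-w_2'|_\G$. By Lemma \ref{clock}, $w$ is uniformly continuous.

\emph{Mass far out.} Every cofinite subset of $T$ contains a cofinite set $\Omega$ which omits $o$ and is closed under taking successors. Fix such an $\Omega$ and suppose $|u1_\Omega|_{\Ch(T)}\geqslant\ee$. Put $\kappa=\ee e^{-1/\ee}$. It suffices to prove that
\begin{equation}\label{goal}
\max\bigl\{|w_11_\Omega|_{\Ch(T')},\ |w_21_\Omega|_\G\bigr\}\geqslant(\kappa/4)^3.
\end{equation}
The number $\nu(\Omega)$ is the sum of $\hat u$ over the minimal nodes of $\Omega$, so $\nu(\Omega)\geqslant\ee$. Using $\tau\geqslant he^{-H}$, Jensen's inequality, and $\int H\,d\nu=1$, we find
$$\int\sum_{t\in\Omega\cap[o,p]}\tau(t)\,d\nu(p)=\sum_{t\in\Omega}m(t)\tau(t)\geqslant\int_\Omega e^{-H}\,d\nu\geqslant\nu(\Omega)e^{-1/\nu(\Omega)}\geqslant\kappa.$$
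For $p\in\Omega$, let $b(p)$ be the node of greatest level in the segment $\Omega\cap[o,p]$. Each node $t$ of this segment satisfies $t\nearrow b(p)$ or $b(p)\searrow t$. Hence
$$\int_\Omega L_p(b(p))\,d\nu(p)+\int_\Omega R_p(b(p))\,d\nu(p)\geqslant\kappa.$$

Suppose the first integral is at least $\kappa/2$. Let $A=\{t\in\Omega:b(t)=t\}$, a set which contains every $b(p)$. Levels increase along chains in $A$, so each chain of $T'$ meets $A$ at most once. By \eqref{trans} and the Cauchy--Schwarz inequality,
$$|w_11_\Omega|_{\Ch(T')}\geqslant\sum_{b\in A}w_1(b)\geqslant\int_\Omega L_p(b(p))^2\,d\nu(p)\geqslant\kappa^2/4.$$

Suppose instead that the second integral is at least $\kappa/2$. Note that $R_p(b)=R_b(b)$ for all $p\geqslant b$, so $w_2(b)=m(b)R_b(b)^2$. Let $A$ be the antichain of minimal members of $\{b\in\Omega:R_b(b)\geqslant\kappa/4\}$. The set of $p\in\Omega$ with $R_p(b(p))\geqslant\kappa/4$ has measure at least $\kappa/4$, and each such $p$ satisfies $p\geqslant b$ for some $b\in A$. Thus $\sum_{b\in A}m(b)\geqslant\kappa/4$, and \eqref{trans} gives $|w_21_\Omega|_\G\geqslant(\kappa/4)^3$. This proves \eqref{goal}.
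\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We claim that whenever $r(T)<\overline{\gamma}$, there is a compact family $\F$ on an infinite set with $\Ch(T)\preceq\F$ and $i(\F)<\gamma$. We induct on $r(T)$. If $r(T)<\gamma$, take $\F=\Ch(T)$ and use \eqref{cb}. Otherwise write $r(T)=\alpha+n$ with $\alpha$ a limit ordinal and $n$ finite. Since $\gamma\leqslant\alpha<\overline{\gamma}$, the limit ordinal $2^\alpha$ exceeds $\alpha$, and so it exceeds $r(T)$. By continuity of exponentiation, $r(T)<2^\xi$ for some $\xi<\alpha$. Theorem \ref{log} gives $\Ch(T)\preceq\Ch(T')\sqcup\G$ with $r(T')<r(T)$ and $i(\G)\leqslant\omega+1<\gamma$. By the inductive hypothesis, $\Ch(T')\preceq\F'$ with $i(\F')<\gamma$. The family $\F=\F'\sqcup\G$ proves the claim.

We may assume $\beta\geqslant1$. Let $T$ be the tree of finite sequences $((\zeta_i,n_i))_{i=1}^m$ with $\beta>\zeta_1>\ldots>\zeta_m$ and $n_i\in\nn$. It has rank $\beta$. For $\zeta<r_T(t)$, the chains $[o,t\smallfrown(\zeta,n)]$ converge to $[o,t]$ as $n\to\infty$. By induction, $[o,t]\in\Ch(T)^{(r_T(t))}$ for every $t$. Let $X=Z_{\Ch(T)}$. By the claim and Proposition \ref{embed}, $X$ admits a coarse and uniform embedding into a space $Y=Z_\HH$ with $i(\HH)<\gamma$. The remaining assertions follow from Proposition \ref{Z}.
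\end{proof}

\section{Applications of Theorems \ref{rigid} and \ref{sharp}}

\begin{proof}[Proof of Corollary \ref{iff}]
Theorem \ref{rigid} shows that (i) implies (ii) and (iii). If (i) fails, then $\omega^2\leqslant\gamma<\overline{\gamma}$, and Theorem \ref{sharp} with $\beta=\gamma$ shows that (ii) and (iii) fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apps}]
(i) A separable space has an equivalent norm with property $(\beta)$ if and only if it belongs to $\CC_\omega$; see \cite{DKLR}. Apply Theorem \ref{rigid} with $\gamma=\omega$.

(ii) A space has summable Szlenk index if and only if it is asymptotic-$c_0$ \cite{C2}. By \cite{BLMS}, a space $X$ which coarsely embeds into a reflexive, asymptotic-$c_0$ space has these two properties as well. In particular $Sz(X)\leqslant\omega$, and Theorem \ref{rigid} applies. To distinguish the classes, let $T_\gamma$ be the Tsirelson space of order $\gamma$. Its dual is reflexive and asymptotic-$c_0$, and $Sz(T_\gamma)=\omega^{\gamma\omega}$ \cite{OSZ}. This ordinal lies strictly between $\gamma$ and the next epsilon number.

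(iii) Non-trivial type is inherited through coarse Lipschitz embeddings, by Ribe's theorem in the form given in \cite{GLZ}. Apply Theorem \ref{rigid}.

(iv) The condition $Sz(X)\leqslant\omega$ is preserved by uniform homeomorphisms \cite{GKL}. Apply Theorem \ref{rigid}.
\end{proof}

\begin{rem}
By (i), neither Tsirelson's original space nor $(\oplus_n\ell_\infty^n(\ell_2))_{\ell_2}$ coarsely embeds into $(\oplus_n\ell_\infty^n)_{\ell_2}$. All three spaces are reflexive and asymptotically uniformly smoothable, and every Banach space is finitely representable in each of them.
\end{rem}

\begin{rem}
Theorem \ref{sharp} concerns coarse and uniform embeddings. We do not know whether the restriction on $\gamma$ is necessary in items (ii)--(iv) of Theorem \ref{apps}.
\end{rem}

\end{document}
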